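# A short proof of confluence of geodesics in Liouville quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gwynne and Miller proved that, for every weak $\gamma$-LQG metric with $\gamma\in(0,2)$, the geodesics from a fixed point share an initial segment, and only finitely many initial segments survive across a metric annulus. We give a short proof of both theorems. It rests on a winding-number identity, one application of the Cameron–Martin formula, and a union bound.

## 1. Introduction

Let $h$ be a whole-plane Gaussian free field (GFF), with circle averages $h_r(z)$. Fix $\gamma\in(0,2)$ and put $\xi=\gamma/d_\gamma$, where $d_\gamma$ is the LQG dimension exponent. Write $B_r(z)$ for the open Euclidean disc, and $B_r=B_r(0)$. For a metric $D$, let $D(u,v;U)$ be the infimum of the $D$-lengths of paths from $u$ to $v$ in $U$.

A *weak $\gamma$-LQG metric* [DFGPS, GM] is a measurable map $h\mapsto D_h$ from distributions to metrics on $\mathbb C$ that induce the Euclidean topology. It satisfies the following axioms, of which I–IV hold a.s. for any whole-plane GFF plus a continuous function.

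- **I.** $D_h$ is a length metric.
- **II.** For each deterministic open set $U$, $D_h(\cdot,\cdot;U)$ is determined by $h|_U$.
- **III.** For all continuous $f$, $D_{h+f}(u,v)=\inf_P\int e^{\xi f(P(t))}dt$. The infimum is over paths from $u$ to $v$ parametrized by $D_h$-length.
- **IV.** For each deterministic $z$, $D_{h(\cdot+z)}=D_h(\cdot+z,\cdot+z)$.
- **V.** There are constants $\mathfrak c_r>0$ such that, for the GFF, the laws of $\mathfrak c_r^{-1}e^{-\xi h_r(0)}D_h(r\cdot,r\cdot)$, $r>0$, are tight in the local uniform topology. Every limit of these laws is supported on metrics inducing the Euclidean topology. For some $\Lambda>1$, we have $\Lambda^{-1}\delta^\Lambda\le \mathfrak c_{\delta r}/\mathfrak c_r\le\Lambda\delta^{-\Lambda}$ for all $r>0$ and $\delta\in(0,1)$.

Write $D=D_h$. By IV, we may take the base point to be $0$. **All geodesics start at $0$ and have unit speed.** Let $\mathcal B_s$ be the open $D$-ball of radius $s$ about $0$. The filled ball $\mathcal B_s^\bullet$ is the union of $\overline{\mathcal B_s}$ and the bounded components of its complement.

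**Theorem 1 (confluence at a point).** *Almost surely, for each $s>0$ there is $t\in(0,s)$ such that all geodesics from $0$ to points outside $\mathcal B_s$ coincide on $[0,t]$.*

For $0<t<s$, let $N(t,s)$ be the number of distinct paths $P|_{[0,t]}$, where $P$ ranges over all geodesics from $0$ to $\partial\mathcal B_s^\bullet$. Put $t_r=D(0,\partial B_r)$.

**Theorem 2 (confluence across an annulus).** *Almost surely, $N(t,s)<\infty$ for all $0<t<s$. Moreover, for each $\eta>0$, the random variables*
$$\sup_{t_r\le t\le t_{2r}}N(t,(1+\eta)t),\qquad r>0,$$
*are a.s. finite and form a tight family.*

### Previous work

Le Gall [LG] proved confluence for the Brownian map. Theorem 1 is due to Gwynne and Miller [GM, Theorem 1.3]. Theorem 2 contains their Theorem 1.4 and its scale-uniform version, Theorem 3.1, both stated for leftmost geodesics. Gwynne, Pfeffer and Sheffield [GPS] removed the word "leftmost" by a further argument, and Bhatia and Kavvadias [BK] proved strong confluence. Both papers take [GM] as an input. The versions for supercritical metrics [DG] and for boundary points [B] adapt the proof in [GM]. I know of no simpler proof for general $\gamma$ in the literature.

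### What is new

The contribution is the proof. We keep the basic idea of [GM]: grow the metric ball, and cut off families of geodesics by lowering the field on a "shield" just outside it. We replace the machinery around that idea as follows.

| In [GM] | Here |
|---|---|
| Leftmost geodesics and their cyclic order (§2.1); conformal maps, prime ends, and the Beurling and Koebe estimates (§2.4) | Additivity of winding numbers (Lemmas 4 and 5) |
| Local sets, an FKG inequality for the metric, control of harmonic parts, and repeated attempts at each shield (§§2.1, 2.2, 3.2, 3.3) | One attempt, estimated by Cauchy–Schwarz (Lemma 7) |
| An iteration with random scales and halving times (§3.4) | A fixed schedule and a union bound (Proposition 8) |
| A second shield construction and a zero–one law (§4) | The same lemmas, applied to six fixed sectors (Section 6) |

No result proved in [GM] is used. Besides the axioms and the Cameron–Martin formula, we quote two estimates, (I2) and (I3) below. Both are also inputs to [GM], and neither concerns geodesics. We do not reprove the explicit tail estimate [GM, Theorem 3.9], which Theorems 1 and 2 do not need.

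## 2. Preliminaries

Adding a constant to $h$ only multiplies $D$ by a constant, so we may view $h$ modulo constants. We use three known facts.

**(I1) Cameron–Martin formula.** For $f\in C_c^\infty(\mathbb C)$, the law of $h+f$ has density $R_f=\exp((h,f)_\nabla-\frac12\|f\|_\nabla^2)$ with respect to the law of $h$. The Dirichlet norm $\|f\|_\nabla$ is invariant under translating and scaling the plane.

**(I2) Near-independence across annuli** [GM2, Lemma 3.1]. Fix $0<s_1<s_2<1$ and $a>0$. There are $p<1$ and $C<\infty$ with the following property. Suppose $r_{j+1}\le s_1r_j$ for all $j$. Let $E_j$ be events of probability at least $p$, with $E_j$ determined by $h-h_{r_j}(0)$ on $\{s_1r_j<|x|<s_2r_j\}$. Then fewer than half of $E_1,\dots,E_n$ occur with probability at most $Ce^{-an}$.

For the third fact, put
$$D_{z,r}(u,v)=\mathfrak c_r^{-1}e^{-\xi h_r(z)}D(z+ru,z+rv).$$
The law of $D_{z,r}$ does not depend on $z$.

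**(I3) Hölder continuity** [DFGPS, Proposition 3.18]. There is $\chi\in(0,1)$ with the following property. For each compact $X$, the probability that $D_{0,r}(u,v)\le|u-v|^\chi$ for all $u,v\in X$ with $|u-v|\le\delta$ tends to $1$ as $\delta\to0$, uniformly in $r$.

We write
$$d(x)=D(0,x),\qquad K_t=\{d\le t\},\qquad T(X)=\max_X d\quad(X\text{ compact}).$$
For compact $X$, Axiom V gives the following statements, uniformly in $z$ and $r$.

- **(T1)** For fixed $\delta>0$, $\min\{D_{z,r}(u,v):u,v\in X,\ |u-v|\ge\delta\}$ is bounded away from $0$ in probability.
- **(T2)** For fixed $\rho>0$, $\sup\{D_{z,r}(u,v;B_\rho(u)):u,v\in X,\ |u-v|\le\delta\}\to0$ in probability as $\delta\to0$.
- **(T3)** For fixed $\lambda\ge1$, $\mathbb P[K_{\lambda T(rX)}\subset B_{Lr}]\to1$ as $L\to\infty$.

Indeed, (T1) holds because the limit laws are supported on metrics. Without the constraint $B_\rho(u)$, (T2) is equicontinuity. The constraint then costs nothing, since by (T1) a short path from $u$ stays in $B_\rho(u)$. Finally, (T3) follows from (T1) and (T2) at scale $Lr$.

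By (T3), a.s. every $K_t$ is compact. Hence every point is joined to $0$ by a geodesic, and $K_t$ is connected.

The next lemma is due to Miller and Qian [MQ]. We include a proof.

**Lemma 3.** *Almost surely, for each $q\in\mathbb Q^2$ there is only one geodesic $P_q$ from $0$ to $q$. Any geodesic that meets $P_q$ at a point $x$ coincides with $P_q$ up to $x$.*

*Proof.* Fix $q$ and a nonnegative $\phi\in C_c^\infty(\mathbb C)$. The function $F(a)=D_{h+a\phi}(0,q)$ is monotone, hence differentiable almost everywhere. By Fubini's theorem it is a.s. differentiable at some deterministic $a$. By (I1), it is then a.s. differentiable at $0$.

For every geodesic $P$ to $q$ we have $F(a)\le\int e^{\xi a\phi(P(t))}dt$, with equality at $a=0$. So $F'(0)=\xi\int\phi(P(t))\,dt$. Thus either all geodesics to $q$ enter $\{\phi>0\}$ or none does. Letting $\{\phi>0\}$ run through the rational discs shows that these geodesics have the same range, and so are equal. The second claim follows by concatenation. ∎

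## 3. Two topological lemmas

For compact $X$, let $W(X)$ be the unbounded component of $\mathbb C\setminus X$. Then $\partial\mathcal B_t^\bullet=\partial W(K_t)$.

A geodesic $P$ is **alive at time $t$** if it has length at least $t$ and $P(t)\in\partial W(K_t)$. This holds, for example, if $P$ ends in $W(K_t)$. If $P$ is alive at time $s>t$, then
$$P((t,s])\cup\overline{W(K_s)}\ \text{ is connected, unbounded and disjoint from }K_t.\tag{1}$$
Hence $P$ is also alive at time $t$.

A compact set $A$ **hides** a set $C\subset K_t$ at time $t$ if $C$ is disjoint from $\overline{W(K_t\cup A)}$. Any larger compact set then hides $C$ too.

**Lemma 4 (spokes).** *Let $y\notin K_t$ and $x\in K_t$, and let $U$ be a neighbourhood of the segment $[y,x]$. There are $q\in\mathbb Q^2\setminus K_t$ and a path $\pi$ from $0$ to $y$ such that $\pi$ follows $P_q$ and then stays outside $K_t$, and $\pi\setminus K_t\subset U$.*

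*Proof.* Shorten the segment so that $x$ is its only point in $K_t$. Take $y'\in[y,x)$ close to $x$, and a rational point $q$ so close to $y'$ that $[q,y']\subset U\setminus K_t$. Let $\pi$ follow $P_q$, then $[q,y']$, then $[y',y]$. The part of $P_q$ outside $K_t$ has length $d(q)-t\le D(x,q)$. It therefore lies in $U$ if $q$ is close enough to $x$. ∎

**Lemma 5 (winding).** *Let $\sigma_1+\dots+\sigma_n$ be a cycle in $\mathbb C\setminus K_t$ with nonzero winding number about $K_t$, where $\sigma_i$ is a path from $y_i$ to $y_i'$. Let $C\subset K_t$ be nonempty and connected. Suppose that for each endpoint $y$ we have a path $\pi_y$ from $0$ to $y$ avoiding $C$. Then, for some $i$, every compact set containing $(\pi_{y_i}\cup\sigma_i\cup\pi_{y_i'})\setminus K_t$ hides $C$.*

*Proof.* The loops $\pi_{y_i}+\sigma_i-\pi_{y_i'}$ avoid $C$, and their sum is the given cycle. So one of them has nonzero winding number about $C$. Then $C$ lies in a bounded component of the complement of that loop. If the loop is contained in $K_t\cup A$, this open component is disjoint from $W(K_t\cup A)$. ∎

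## 4. Shields

A **shield** is a pair $(A,\Gamma)$, where $\Gamma$ is a Jordan curve and $A$ is a nonempty compact set strictly inside it. The shield is **sealed at time $t$** if
$$T(\Gamma)<t+D(A,\Gamma).$$

**Lemma 6.** *Suppose that, at time $t$, the shield $(A,\Gamma)$ is sealed and $A$ hides the point $P(t)$ of a geodesic $P$. If $s>t$ and $s\ge T(\Gamma)$, then $P$ is not alive at time $s$.*

*Proof.* Suppose it is. Since $\Gamma\subset K_s$, the set $\overline{W(K_s)}$, which contains $P(s)$, does not meet the inside of $\Gamma$. If $P$ visited $A$ during $(t,s]$, it would therefore hit $\Gamma$ at a time at least $t+D(A,\Gamma)>T(\Gamma)$. This is impossible for a geodesic. So the set in (1) avoids $K_t\cup A$, and hence lies in $W(K_t\cup A)$. Its closure contains $P(t)$, contradicting the assumption that $P(t)$ is hidden. ∎

We condition only at times of the form
$$\tau=\lambda T(X),\qquad\text{with }\lambda\ge1\text{ and }X\text{ a compact neighbourhood of }0,\text{ both deterministic.}$$
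Let $\mathcal F_\tau$ be the $\sigma$-field generated by the set of all geodesics of length at most $\tau$, with time measured in units of $\tau$. It determines $K_\tau$, increases with $\lambda$, and does not depend on the additive constant of $h$. We complete all $\sigma$-fields, so events asserting the existence of geodesics with a Borel property are measurable, being analytic.

Axiom III gives the following invariance.

> **(∗)** If $f\in C_c^\infty(\mathbb C)$ has support disjoint from $K_\tau$, then replacing $h$ by $h+f$ changes neither $\tau$ nor the geodesics of length at most $\tau$.

Indeed, a path from $0$ has the same length in both metrics until it hits the support of $f$, and by then its length exceeds $\tau$. Since $X\subset K_\tau$, the value $T(X)$ is unchanged as well.

**Lemma 7 (sealing).** *Fix a shield $(A,\Gamma)$ and $p<1$. There are $c\in(0,1)$ and events $E(z,r)$, for $z\in\mathbb C$ and $r>0$, each of probability at least $p$, such that for every $\tau$ as above,*
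$$\mathbb P\big[(z+rA,z+r\Gamma)\text{ is sealed at time }\tau\mid\mathcal F_\tau\big]\ \ge\ c\,\mathbb P[E(z,r)\mid\mathcal F_\tau]^2$$
*a.s. on the event that $z+r\Gamma$ meets $K_\tau$. For the round shield $(\overline{B_1},\partial B_3)$, the event $E(z,r)$ is determined by $h$, modulo constants, on $\{r/2<|x-z|<5r\}$.*

*Proof.* We write the proof for $z=0$ and $r=1$. In general, map all sets and bump functions by $x\mapsto z+rx$. The same constants work, because (T1) and (T2) are uniform and the Dirichlet norm is invariant.

*The event.* Let $V$ be the open $\rho$-neighbourhood of $\Gamma$, where $\rho=\frac12\operatorname{dist}(A,\Gamma)$, and put $a=D(A,V)$. Cover $\Gamma$ by open discs $\Delta_1,\dots,\Delta_\ell$ of radius $\delta\le\rho/4$ centred on $\Gamma$. Write $2\Delta_j$ and $3\Delta_j$ for their concentric dilates. Let $E$ be the event that, for all $j$,
$$D(u,v;V)<a/2\quad(u,v\in\overline{3\Delta_j}),\qquad D(u,v;2\Delta_j)\le\kappa a\quad(u,v\in\Delta_j).\tag{2}$$
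By (T1) and (T2), $\mathbb P[E]\ge p$ if we take first $\delta$ small and then $\kappa$ large. (For the second bound, cut $[u,v]$ into a bounded number of short segments.) For the round shield, $V=\{2<|x|<4\}$ and $a=D(\partial B_1,\partial B_2)$, so the last assertion follows from II and III.

*Lowering the field.* Choose $M>0$ with $\ell\kappa e^{-\xi M}\le\frac12$. Choose nonnegative $\phi_j\in C_c^\infty(3\Delta_j)$ equal to $1$ on $2\Delta_j$. Fix $J\subset\{1,\dots,\ell\}$ and put $f=-M\sum_{j\in J}\phi_j$. Let $\Omega_J\in\mathcal F_\tau$ be the event that $\Gamma$ meets $K_\tau$ and
$$J=\{j:\overline{3\Delta_j}\cap K_\tau=\emptyset\}.$$
We claim that on $E\cap\Omega_J$ the shield is sealed at time $\tau$ for the field $h+f$.

Let $u\in\Gamma$. Since $\Gamma$ is connected, a chain of distinct overlapping discs $\Delta_j$ leads from $u$ to $K_\tau$. Follow it until it enters a disc with $j\notin J$. By (2), this costs at most $\ell\kappa e^{-\xi M}a\le a/2$ in the metric $D_{h+f}$. From there we reach $K_\tau$ at a cost less than $a/2$, by the first bound in (2) and because $f\le0$. With (∗), this gives $D_{h+f}(0,u)<\tau+a$. On the other hand, $D_{h+f}(A,\Gamma)\ge a$, because $f$ is supported in $V$. This proves the claim.

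*The cost.* Let $S$ be the sealing event, and let $H\in\mathcal F_\tau$ with $H\subset\Omega_J$. By (∗), $H$ holds for one of the fields $h$, $h+f$, $h+2f$ if and only if it holds for all three. The claim and (I1) therefore give
$$\mathbb P[E\cap H]\le\mathbb E[R_f\mathbf 1_{S\cap H}],\qquad \mathbb E[R_f^2\mathbf 1_H]=e^{\|f\|_\nabla^2}\,\mathbb E[R_{2f}\mathbf 1_H]=e^{\|f\|_\nabla^2}\,\mathbb P[H].$$
Since $H$ is arbitrary, conditional Cauchy–Schwarz shows that on $\Omega_J$,
$$\mathbb P[E\mid\mathcal F_\tau]^2\le\mathbb E[R_f\mathbf 1_S\mid\mathcal F_\tau]^2\le e^{\|f\|_\nabla^2}\,\mathbb P[S\mid\mathcal F_\tau].$$
There are finitely many sets $J$, so the lemma follows. ∎

## 5. Finitely many geodesics survive

Let $O$ be a connected finite union of open discs, with $0\in O$. For $r>0$ put $T=T(r\overline O)$. The **stem** of a geodesic of length greater than $T$ is its part up to its last visit to $r\overline O$. The stem ends at the **exit point**, which lies in $r\partial O$. No visit occurs after time $T$, so extending a geodesic does not change its stem.

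**Proposition 8.** *Fix $O$ and $\eta>0$. The number of distinct stems of geodesics alive at time $(1+\eta)T$ is a.s. finite, and is tight as $r$ varies.*

The plan is to sort geodesics by the arc of $r\partial O$ through which they exit, and to run steps $\dots,k+1,k,k-1,\dots$ in that order. At step $k$, all but polynomially many (in $k$) of the arcs are killed with conditional probability at least $\theta$. This is enough because $\sum_k k^C(1-\theta)^k<\infty$.

*Proof.* **Step 0: the schedule.** For $k\ge1$ let
$$\tau_k=(1+\eta/k)T,\qquad\mathcal F_k=\mathcal F_{\tau_k},\qquad\varepsilon_k=k^{-6/\chi}.$$
Step $k$ runs from time $\tau_k$ to time $\tau_{k-1}\ge\tau_k+\eta T/k^2$. Note that $\mathcal F_k\subset\mathcal F_{k-1}$. For a constant $L\ge1$, define the centres and radii
$$Z_k=\varepsilon_kr\mathbb Z^2\cap B_{2Lr},\qquad\mathcal R_k=\{20^j\varepsilon_kr:\ j\ge1,\ 20^j\varepsilon_k\le\sqrt{\varepsilon_k}\}.$$
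Then $|Z_k|\le25L^2\varepsilon_k^{-2}$.

Take $p$ from (I2) with $s_1=1/20$, $s_2=1/2$ and $a=6\log20$. Take $c$ and $E(z,\rho)$ from Lemma 7 for the round shield and this $p$. Put $\theta=c/32$.

Let $m\ge2$ be so large that $\mathcal R_m\neq\emptyset$ and $6\sqrt{\varepsilon_m}<\min(1,\operatorname{diam}O)$. Let $G$ be the event that $K_{\tau_1}\subset B_{Lr}$ and that, for all $k\ge m$:

- **(G1)** for each $z\in Z_k$, the event $E(z,\rho)$ occurs for at least half of the radii $\rho\in\mathcal R_k$;
- **(G2)** $D(u,v)\le\eta T/k^2$ for all $u,v\in B_{2Lr}$ with $|u-v|\le6\sqrt{\varepsilon_k}\,r$.

We can make $\mathbb P[G^c]$ as small as we like, uniformly in $r$, by choosing first $L$ and then $m$ large. The inclusion $K_{\tau_1}\subset B_{Lr}$ is handled by (T3). By (I2), applied with the radii $10\rho$, (G1) fails for a given $k$ with probability $O(|Z_k|\varepsilon_k^3)=O(L^2\varepsilon_k)$, which is summable. For (G2), use (I3), the bound $(6\sqrt{\varepsilon_k})^\chi\le6k^{-3}$, and the lower bound on $T$ from (T1).

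Define
$$H_k=\{K_{\tau_k}\subset B_{Lr},\ \mathbb P[G^c\mid\mathcal F_k]\le\theta\}\in\mathcal F_k,\qquad H=\bigcap_{k\ge m}H_k.$$
Doob's maximal inequality gives $\mathbb P[H^c]\le(1+1/\theta)\,\mathbb P[G^c]$. Since $\theta$ does not depend on $L$ or $m$, it suffices to fix $L$ and $m$ and bound the number of stems on $H$.

**Step 1: few labels are wide.** The set $r\partial O$ is a finite union of circular arcs and points. Fix a deterministic partition of it into finitely many arcs and points, which we call **labels**. The label of a geodesic is the one containing its exit point. A label is alive at a given time if some geodesic with that label is.

For a label $e$, let $C_k(e)$ be the union of $e$ and the parts after the stem of all geodesics of length $\tau_k$ with label $e$. This is a connected subset of $K_{\tau_k}$, and it meets $r\overline O$ exactly in $e$.

Call $e$ **narrow at step $k$** if some disc $\overline{B_{3\varepsilon_kr}(z)}$, with $z\in Z_k$, meets $K_{\tau_k}$ and hides $C_k(e)$ at time $\tau_k$. Otherwise call $e$ **wide at step $k$**. These are events in $\mathcal F_k$.

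*Claim. On $H_k$ there is a set $Q_k\subset\mathbb Q^2\setminus K_{\tau_k}$, not depending on the partition, such that $|Q_k|\le|Z_k|$ and every wide label is the label of $P_q$ for some $q\in Q_k$.*

We use the cycle familiar from proofs of Runge's theorem. Add up the positively oriented boundaries of the closed squares of the grid $\varepsilon_kr\mathbb Z^2$ that meet $K_{\tau_k}$. Every edge that meets $K_{\tau_k}$ belongs to two such squares and cancels. What remains is a cycle of grid edges in $\mathbb C\setminus K_{\tau_k}$, with winding number $1$ about $K_{\tau_k}$.

Each vertex $y$ of this cycle lies in $Z_k$, within distance $\sqrt2\,\varepsilon_kr$ of $K_{\tau_k}$. Lemma 4, with $U=B_{2\varepsilon_kr}(y)$, gives a point $q_y$ and a path $\pi_y$. Let $Q_k$ be the set of the points $q_y$. In each $\pi_y$, replace the stem of $P_{q_y}$ by a path with the same endpoints that lies in $rO$ except for its last point. This is possible because the exit point lies on the boundary of one of the discs forming $rO$.

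Suppose $e$ is not the label of any $P_{q_y}$. Then each $\pi_y$ avoids $C_k(e)$:

- Within $r\overline O$, the path $\pi_y$ visits only $rO$ and the exit point of $P_{q_y}$, so it avoids $e$.
- A point of $\pi_y\cap C_k(e)$ outside $r\overline O$ would lie after the stem on both $P_{q_y}$ and a geodesic with label $e$. By Lemma 3 these two geodesics would have the same stem, and hence the same label.

By Lemma 5, $\overline{B_{3\varepsilon_kr}(y)}$ hides $C_k(e)$ for some vertex $y$. So $e$ is narrow, which proves the claim.

**Step 2: narrow labels die with probability at least $\theta$.** For $k\ge m$, let $J_k(e)\in\mathcal F_{k-1}$ be the event that $H_k$ holds, $e$ is narrow at step $k$, and $e$ is alive at time $\tau_{k-1}$. We show that
$$\mathbb P[J_k(e)\mid\mathcal F_k]\le1-\theta.\tag{3}$$
Work on the $\mathcal F_k$-event that $H_k$ holds and $e$ is narrow, with centre $z$. By (G1),
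$$\sum_{\rho\in\mathcal R_k}\mathbb P[E(z,\rho)\mid\mathcal F_k]\ \ge\ \tfrac12|\mathcal R_k|\,\mathbb P[G\mid\mathcal F_k]\ \ge\ \tfrac14|\mathcal R_k|.$$
So $\mathbb P[E(z,\rho)\mid\mathcal F_k]\ge\frac14$ for some $\rho\in\mathcal R_k$. The pair $(z,\rho)$ can be chosen $\mathcal F_k$-measurably from a finite set, so we may treat it as deterministic.

The connected set $K_{\tau_k}$ meets $B_\rho(z)$. It contains $rO$, so its diameter exceeds $6\rho$. Hence it meets $\Gamma=\partial B_{3\rho}(z)$. By Lemma 7, with conditional probability at least $c/16-\theta=\theta$, the shield $(\overline{B_\rho(z)},\Gamma)$ is sealed at time $\tau_k$ and $G$ occurs.

In that case (G2) gives $T(\Gamma)\le\tau_{k-1}$. Since $\overline{B_\rho(z)}$ hides $C_k(e)$, Lemma 6 shows that $e$ is not alive at time $\tau_{k-1}$. This proves (3).

**Step 3: the union bound.** Fix $n\ge m$. Call the partition *bad* if $H$ holds and some label $e$ that is alive at time $\tau_1$ is narrow at all the steps $m,\dots,n$.

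By (3), the event $\bigcap_{k\ge m}J_k(e)$ has probability zero. So such a label is a.s. wide at some step $k>n$. For the least such $k$, all of $J_{k-1}(e),\dots,J_m(e)$ occur. Conditioning successively and using (3), and then Step 1, we obtain
$$
\begin{aligned}
\mathbb P[\text{bad}]&\le\sum_{k>n}\sum_e\mathbb P[H_k,\ e\text{ is wide at step }k]\,(1-\theta)^{k-m}\\
&\le\sum_{k>n}25L^2k^{12/\chi}(1-\theta)^{k-m}=:\delta_n .
\end{aligned}
$$
The number $\delta_n$ depends on neither $r$ nor the partition, and $\delta_n\to0$ as $n\to\infty$.

Now take a sequence of partitions whose maximal label diameter tends to $0$. Suppose that $H$ holds and that the geodesics alive at time $\tau_1$ have more than $\sum_{k=m}^n25L^2k^{12/\chi}$ stems. By Lemma 3, a geodesic with the same exit point as $P_q$ has the same stem as $P_q$. So some geodesic alive at time $\tau_1$ has an exit point different from those of all the $P_q$ with $q\in Q_m\cup\dots\cup Q_n$.

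In every sufficiently fine partition, its label contains none of these finitely many exit points. By Step 1, all those partitions are bad. By Fatou's lemma this has probability at most $\delta_n$, and the proposition follows. ∎

*Proof of Theorem 2.* Since $N(t,s)$ is nonincreasing in $s$, we may assume $\eta\le1$. By (T1) and (T2), if $\delta\in(0,\frac12)$ is small, then with probability as close to $1$ as we like, uniformly in $r$,
$$D(u,v)\le\eta t_r/3\qquad\text{for all }u,v\in\overline{B_{3r}}\text{ with }|u-v|\le2\delta r.$$
Assume this, and let $t\in[t_r,t_{2r}]$, so that $K_t\subset\overline{B_{2r}}$. Let $rO$ be the union of the discs $B_{\delta r}(z)$, $z\in\delta r\mathbb Z^2$, that meet $K_t$. Then $O$ is connected, and it belongs to a finite collection depending only on $\delta$. Moreover,
$$K_t\subset rO,\qquad(1+\eta/3)\,T(r\overline O)\le(1+\eta/3)^2t\le(1+\eta)t.$$
So $N(t,(1+\eta)t)$ is at most the number of stems of geodesics alive at time $(1+\eta/3)T(r\overline O)$. Proposition 8, applied to each of the finitely many sets $O$, gives the second assertion. The first follows by taking rational $\eta$, because the intervals $[t_r,t_{2r}]$ with $r\in2^{\mathbb Z}$ cover $(0,\infty)$. ∎

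## 6. From finitely many to one

*Proof of Theorem 1.* Two geodesics have the same **germ** if they agree on $[0,t]$ for some $t>0$. A germ is alive at time $t$ if some geodesic with that germ is. Let $\nu(t)$ be the number of germs alive at time $t$.

The function $\nu$ is nonincreasing, and $\nu(2t_r)\le N(t_r,2t_r)$. Letting $r\to0$ and using the tightness in Theorem 2, we get $\nu(0+)<\infty$ a.s. Hence
$$\text{a.s., }\nu\text{ is constant on some interval }(0,t).\tag{4}$$
Suppose that $\beta=\mathbb P[\nu(0+)\ge2]>0$. We will contradict (4) by showing that, at every small scale, a germ dies with probability bounded below.

Put $T_r=T(\overline{B_r})$. By (T3) there is $L>1$ such that, for all small $r$,
$$\mathbb P[\nu(T_r)\ge2,\ K_{T_r}\subset B_{Lr}]\ge\beta/2.\tag{5}$$
Fix three equally spaced points $y_1,y_2,y_3$ on $\partial B_L$. Each pair of them bounds two closed sectors of $\overline{B_L}$, of angles $2\pi/3$ and $4\pi/3$. For each of these six sectors, fix a shield $(A_i,\Gamma_i)$ in $B_{2L}$ such that $A_i$ is a neighbourhood of the sector and $\Gamma_i$ meets $B_1$. For instance, let $A_i$ be the closed $\frac1{10}$-neighbourhood of the sector and $\Gamma_i$ the boundary of its $\frac15$-neighbourhood. Then $r\Gamma_i$ always meets $K_{T_r}$.

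For a germ $g$ alive at time $T_r$, let $C(g)$ be the union of the sets $P((0,T_r])$ over all geodesics $P$ of length $T_r$ with germ $g$. Any two of these sets intersect, so $C(g)$ is connected. Let $\Omega_i\in\mathcal F_{T_r}$ be the event that $K_{T_r}\subset B_{Lr}$ and that $rA_i$ hides $C(g)$ at time $T_r$ for some such $g$.

*On the event in (5), some $\Omega_i$ occurs.* To see this, apply Lemma 4 to each segment $[ry_j,0]$. Use a neighbourhood $U$ contained in $rA_i$ for every sector having $[y_j,0]$ as a side. This gives three spokes, beginning with geodesics $P_{q_1},P_{q_2},P_{q_3}$.

At least two germs are alive, so some living germ $g$ is the germ of at most one of these three geodesics. By Lemma 3, two of the spokes then avoid $C(g)$. The two arcs of $\partial B_{Lr}$ between their endpoints form a cycle that winds once about $K_{T_r}$. By Lemma 5, one of the two corresponding sets $rA_i$ hides $C(g)$, as claimed.

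Hence, for each small $r$, some $i$ satisfies $\mathbb P[\Omega_i]\ge\beta/12$. On $\Omega_i$ we have $T_{2Lr}>T_r$ and $T_{2Lr}\ge T(r\Gamma_i)$. If in addition $(rA_i,r\Gamma_i)$ is sealed at time $T_r$, then by Lemma 6 the hidden germ is not alive at time $T_{2Lr}$.

Apply Lemma 7 to the six shields with $p=1-\beta/24$, obtaining events $E_i=E_i(0,r)$ and a common constant $c>0$. By Jensen's inequality,
$$\mathbb P[\nu(T_{2Lr})<\nu(T_r)]\ \ge\ c\,\mathbb E\big[\mathbf 1_{\Omega_i}\,\mathbb P[E_i\mid\mathcal F_{T_r}]^2\big]\ \ge\ c\,\mathbb P[E_i\cap\Omega_i]^2\ \ge\ c\,(\beta/24)^2 .$$
By (4), the left side tends to $0$ as $r\to0$. This contradiction shows that a.s. $\nu(t)\le1$ for all $t>0$.

Finally, let $s>0$. Choose $r$ with $\overline{B_r}\subset\mathcal B_s$, and choose $s'\in(0,t_r)$. Then $K_{s'}\subset B_r$, so every point outside $\mathcal B_s$ lies in $W(K_{s'})$. Every geodesic to such a point is therefore alive at time $s'$. By Theorem 2, these geodesics have only finitely many restrictions to $[0,s'/2]$. They all have the same germ, so they all agree on $[0,t]$ for some $t\in(0,s)$. ∎
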